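\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\BG}{\mathbb B_3}
\newcommand{\fF}{\mathfrak F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\Bbbk}
\newcommand{\AM}{\mathrm A}
\newcommand{\Gf}{\varphi}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\title{The realization of Alexander modules by trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

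\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a module to be a quotient of
the Alexander module of a non-isotrivial trigonal curve, proper or not. We use
it to find the exact list of the roots of the Alexander polynomials in every
characteristic and the maximal Alexander modules with an exceptional root.
After inverting $6$, we list all quotients of Alexander modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a root of the Alexander polynomial, in characteristic $p\ge0$, of a
non-isotrivial trigonal curve, and let $N:=\ord(-\xi)$. The root is called
\emph{exceptional} if $N\ge7$. Degtyarev~\cite{D1,D2} proved that $(p,N)$ is then
one of thirteen pairs and that nine of them are realized by proper curves.
Two problems are left open in~\cite{D2}. One is the existence of curves for the
other four pairs, $(5,12)$, $(19,9)$, $(19,18)$, $(37,9)$. The other is the
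structure of the Alexander module in the presence of an exceptional root.

We answer both questions. The principal tool is Theorem~\ref{th.criterion}. It
shows that, besides the known condition that the monodromy group be of genus
zero, there is exactly one obstruction to the existence of a curve, and that it
comes from the elliptic points of order three. No computer calculation is used.

\subsection{Principal results}
A \emph{trigonal curve} is a reduced curve $C$ in a Hirzebruch surface
$\Sigma_d\to B\cong\PP^1$ which has degree three over $B$ and contains neither a
fiber nor the exceptional section $E$. It is \emph{proper} if
$C\cap E=\varnothing$. Let $F_\infty$ be a generic fiber and
$\pi_C:=\pi_1(\Sigma_d\smallsetminus(C\cup E\cup F_\infty))$. The
\emph{Alexander module} $\AM_C$ is the abelianized kernel of the epimorphism
$\pi_C\to\Z$ taking the meridians of $C$ to $1$. It is a module over
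$\Lambda:=\Z[t,t^{-1}]$. The \emph{Alexander polynomial} $\Delta_{C,p}$ is the
order of $\AM_C\otimes\F_p$, where $\F_0:=\mathbb Q$. We write $\psi_\xi$ for the
minimal polynomial of $\xi$ over $\F_p$ and $\Phi_i=\Phi_i(t)$ for the cyclotomic
polynomials, and we put
\[
\Lambda_i:=\Lambda/\Phi_i,\qquad
\Lambda_{i,n}:=\Lambda/(\Phi_i^2,n\Phi_i),\qquad
\F_4:=\Lambda/(2,\Phi_3).
\]
All curves are assumed non-isotrivial, i.e., of nonconstant $j$-invariant. They
may be improper or reducible.

\begin{theorem}\label{th.roots}
Let $p$ be a prime or zero, let $\xi\ne0$ be algebraic over $\F_p$, and let
$N:=\ord(-\xi)$. A trigonal curve $C$ with $\Delta_{C,p}(\xi)=0$ exists if and
only if
\begin{enumerate}
\item $N=1$ and $p\in\{2,3,5,7\}$, or
\item $2\le N\le6$, or
\item $(p,N)$ is one of the eleven pairs in Table~\ref{tab}.
\end{enumerate}
\end{theorem}

Thus, $(19,18)$ and $(37,9)$ never occur. The pairs $(5,12)$ and $(19,9)$ do
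occur, although, by~\cite{D2}, not for proper curves.

\begin{table}[ht]
\caption{Exceptional roots and maximal Alexander modules}\label{tab}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccll}
$(p,N)$&$|\kk|$&Skeleton&Maximal modules\\\hline
$(2,7)$&$8$&$(1,0;1^2\,7)$&
 $\kk\oplus\F_4\oplus\Lambda_1$,\quad $\kk\oplus\kk'\oplus\F_4$\\
$(2,15)$&$16$&$(1,2;1^2\,15)$&$\kk$\\
$(3,8)$&$9$&$(0,1;1^2\,8)$&$\kk\oplus\Lambda_1\oplus\Lambda/(t^3-1)$,\\
&&&$\kk\oplus\F_4\oplus\Lambda_{1,2}$,\quad $\kk\oplus\kk'$\\
$(5,8)$&$25$&$(0,0;1^6\,8^9)$&$\kk\oplus\F_4$\\
$(5,12)$&$25$&$(0,4;1^4\,12^4)$&$\kk$\\
$(11,10)$&$11$&$(2,0;1^2\,2^1\,10^2)$&$\kk\oplus\F_4\oplus\Lambda_1$\\
$(13,12)$&$13$&$(0,2;1^2\,12)$&$\kk$\\
$(17,8)$&$17$&$(0,0;1^4\,8^4)$&$\kk\oplus\F_4\oplus\Lambda_1$\\
$(19,9)$&$19$&$(0,2;1^2\,9^2)$&$\kk$\\
$(29,7)$&$29$&$(0,0;1^4\,7^8)$&$\kk\oplus\F_4$\\
$(43,7)$&$43$&$(0,0;1^6\,7^{18})$&$\kk\oplus\F_4$
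\end{tabular}
\end{table}

\begin{theorem}\label{th.exc}
Let $(p,N)$ be as in Table~\ref{tab}, let $\ord(-\xi)=N$, and put
$\kk:=\Lambda/(p,\psi_\xi)$ and $\kk':=\Lambda/(p,\psi_{1/\xi})$. If
$\Delta_{C,p}(\xi)=0$, then $\AM_C$ is a quotient of one of the modules listed
for $(p,N)$. Each module listed is the Alexander module of a trigonal curve.
\end{theorem}

\begin{remark}
The third column of the table, which agrees with~\cite{D2}, gives the numbers of
monovalent $\circ$- and $\bullet$-vertices and the region widths for the skeleton
of $\kk$, see \S\ref{s.marked}. The last column shows that an exceptional root is
simple and carries no higher torsion. It also shows that, for $(2,7)$ and
$(3,8)$, two exceptional factors can appear together. This corrects the addendum
to the main theorem of~\cite{D2}, which allows only one.
\end{remark}

The next theorem treats the remaining curves. We write $Q[\frac16]$ for
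$Q\otimes\Z[\frac16]$.

\begin{theorem}\label{th.all}
Assume that $C$ has no exceptional roots in characteristic $p\ge5$. Then
$\AM_C[\frac16]$ is a quotient of $Q[\frac16]$, where $Q$ is one of the following
modules and $n$ is a positive integer prime to $6$:
\begin{enumerate}
\item $\Lambda_{10}^2$;
\item $\Lambda_{10}\oplus\Lambda_1$;
\item $\Lambda_6\oplus\Lambda_4\oplus\Lambda_1$;
\item $\Lambda_4^2\oplus\Lambda_3\oplus\Lambda_1^2$;
\item $\Lambda_4\oplus\Lambda_3\oplus\Lambda_1\oplus\Lambda_{1,n}$;
\item $\Lambda_6\oplus\Lambda_{3,n}\oplus\Lambda_1^2$;
\item $\Lambda_6^2\oplus(\Lambda_3/n)\oplus\Lambda_1$;
\item $\Lambda/(25,\,t+1+5c)$, $c=1,2,3,4$;
\item $\Lambda/(7,\,(t+1)^2)$.
\end{enumerate}
Conversely, for each $Q$ in the list, $Q[\frac16]$ is a quotient of
$\AM_C[\frac16]$ for some trigonal curve $C$.
\end{theorem}

Reducing these modules modulo $p$, we obtain the following statement.

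\begin{corollary}
For $p\ge5$, the polynomials $\Delta_{C,p}$ that are maximal under divisibility
are
\begin{gather*}
\Phi_{10}^2,\quad \Phi_{10}\Phi_1,\quad \Phi_6\Phi_4\Phi_1,\quad
\Phi_4^2\Phi_3\Phi_1^2,\\
\Phi_4\Phi_3\Phi_1^3,\quad \Phi_6\Phi_3^2\Phi_1^2,\quad \Phi_6^2\Phi_3\Phi_1,
\end{gather*}
together with $(t+1)^2$ if $p=7$ and, for $\xi$ as in Table~\ref{tab},
$\psi_\xi\Phi_1$ if $p=11,17$ and $\psi_\xi$ otherwise. In particular,
$\deg\Delta_{C,p}\le8$.\qed
\end{corollary}

It was expected in~\cite[\S1.4]{D1} that only finitely many primes appear in the
torsion of the modules $\AM_C$. This fails even for irreducible proper curves.

\begin{addendum}\label{ad}
For each $n$ prime to $6$, there is an irreducible proper trigonal curve $C$ with
an epimorphism $\AM_C\to\Lambda_3/n$.
\end{addendum}

\subsection{Earlier work}
The roots with $N\le5$ are found in~\cite{D0,D1,D2}. The last two papers work
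with the \emph{extended} Alexander module, i.e., the coinvariants of the monodromy
group in the Burau representation. This module surjects onto $\AM_C$, and an
infinite series of such modules with $N=6$ appears in~\cite{D1}.
\"U\c{c}er studied the extended modules of all genus zero subgroups of the Burau
group. He treated the ideals $(p,t+1)$, $p\ne2$, in~\cite{U1}, and his
thesis~\cite{U2} classifies the extended modules in general. We have not had
access to his tables and do not use them. The genus estimates in
\S\ref{S.exc} and \S\ref{S.all} presumably overlap with his, and we claim no
priority for their purely group-theoretic content. Our contribution is the
passage to curves and to the modules $\AM_C$ themselves, and the resulting exact
lists. The existence theorem available in~\cite{D0,D2,U1} applies to subgroups of
the braid group only.

The description of skeletons by pairs of generators of a module is taken
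from~\cite{U1}. The monodromy about improper fibers was computed in~\cite{Dgen}.
Lemma~\ref{lem.13} is Degtyarev's result; our proof is close in spirit to the
genus computation for triangular modular curves in~\cite{DV}.

\subsection{Open problems}
We do not list the $2$- and $3$-torsion of the modules without exceptional roots.
Theorem~\ref{th.criterion} applies to it as well, but we have not carried out the
enumeration. Nor do we decide which proper quotients of the modules listed above
are themselves of the form $\AM_C$.

\subsection{Contents of the paper}
In \S\ref{S.groups}, we attach a skeleton to a quotient of the Burau module and
define its bad vertices. The realization criterion is proved in \S\ref{S.curves}.
Theorems~\ref{th.roots} and~\ref{th.exc} are proved in \S\ref{S.exc}, and
Theorem~\ref{th.all} and Addendum~\ref{ad} in \S\ref{S.all}.

\section{The groups $\BG$ and $\Gamma$}\label{S.groups}

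\subsection{The Burau representation}\label{s.Burau}
We follow the conventions of~\cite{D2}. Let $\fF$ be the free group on
$\alpha_1,\alpha_2,\alpha_3$, with $\deg\alpha_i=1$. The braid group $\BG$ acts on
it by $\sigma_i\colon\alpha_i\mapsto\alpha_i\alpha_{i+1}\alpha_i^{-1}$,
$\alpha_{i+1}\mapsto\alpha_i$. Put $\delta:=\sigma_2\sigma_1$ and
$\gamma:=\sigma_2\sigma_1\sigma_2$. Then $\delta^3=\gamma^2$ is the conjugation by
$\alpha_1\alpha_2\alpha_3$, and
\[
\Gamma:=\BG/\langle\gamma^2\rangle=(\BG\cdot\Inn\fF)/\Inn\fF\cong PSL(2,\Z).
\]
For $N=2,3,4,5$, the normal closure of $\sigma_1^N$ in $\Gamma$ is $\Gamma(N)$,
with the quotient $\mathbb S_3$, $\mathbb A_4$, $\mathbb S_4$, $\mathbb A_5$,
respectively. The normal subgroups of index $2$ and $3$ are denoted by $\Gamma^2$
and $\Gamma^3$.

The abelianization $\AM$ of $\Ker\deg$ is a free $\Lambda$-module on
$\mathbf e_i:=[\alpha_{i+1}\alpha_i^{-1}]$, $i=1,2$. The conjugation by
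$\alpha\in\fF$ acts on it as $t^{\deg\alpha}$. We write a homomorphism
$\Gf\colon\AM\to Q$ as the row $(a,b):=(\Gf(\mathbf e_1),\Gf(\mathbf e_2))$, and we
let $\Gf\beta:=\Gf\circ\beta$. Throughout the paper,
\[
s:=-t,\qquad [w]_x:=1+x+\dots+x^{w-1}.
\]
In this notation,
\begin{equation}\label{eq.action}
\begin{aligned}
(a,b)\sigma_1&=(sa,\,a+b),&(a,b)\sigma_2&=(a-sb,\,sb),\\
(a,b)\delta&=(-ta-t^2b,\,a),&(a,b)\gamma&=(-t^2b,\,-ta),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq.power}
\sigma_i^w=1+[w]_s(\sigma_i-1).
\end{equation}
The rows $(0,1)$ and $(s-1,1)$ are eigenvectors of $\sigma_1$, with the eigenvalues
$1$ and $s$. The first one is never an eigenvector of $\sigma_2$. The second one is
an eigenvector of $\sigma_2$ if and only if $\Phi_3=0$, and the eigenvalue is then
$s$. The action preserves Squier's Hermitian form~\cite{Sq}
\begin{equation}\label{eq.form}
(t+1+t^{-1})a\bar a+u\bar u,\qquad u:=a+(1+t)b,\quad \bar t:=t^{-1}.
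\end{equation}

\subsection{Skeletons}
A \emph{skeleton} is a finite transitive right $\Gamma$-set $S$,
see~\cite{Dbook}. We often name it after the stabilizer of a point. Its elements
are called \emph{edges}, and the orbits of $\delta$, $\gamma$, $\sigma_1$ are called
\emph{$\bullet$-vertices}, \emph{$\circ$-vertices}, and \emph{regions}. These orbits
correspond to the points over $0$, $1$, $\infty$ of the modular curve
$X(S)\to\PP^1$. A vertex consisting of one edge is \emph{monovalent}. The
\emph{width} $w(e)$ of an edge $e$ is the cardinality of its region. If $n_\bullet$,
$n_\circ$ are the numbers of monovalent vertices and $g$ is the genus of $X(S)$,
Euler's formula reads
\begin{equation}\label{eq.Euler}
\chi(S):=4n_\bullet+3n_\circ+\sum_{e\in S}\Bigl(\frac6{w(e)}-1\Bigr)=12(1-g).
\end{equation}
Thus, $g=0$ if and only if $\chi>0$, and this property passes to quotients. Given a
map of skeletons $S\to L$, we denote by $m$ the common cardinality of its fibers
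and estimate $\chi(S)/m$ fiber by fiber. We also use two consequences of the
Riemann--Hurwitz formula.
\begin{itemize}
\item[(R1)] A nonconstant map $\PP^1\to\PP^1$ has at most two fibers in which all
ramification indices are at least $3$.
\item[(R2)] A connected cyclic covering of $\PP^1$ is of genus zero if and only if
it has at most two branch points.
\end{itemize}

\subsection{Marked modules}\label{s.marked}
A \emph{marked module} is an epimorphism $\Gf=(a,b)\colon\AM\to Q$. Let $T$ be the
group of automorphisms of $Q$ generated by $t$. The group $\Gamma$ acts on the
classes $T\Gf$, and we denote the orbit of $T\Gf$ by $\Sk(\Gf)$ or $\Sk(Q)$. We say
that $\Gf$ is of \emph{finite type} if both $T$ and $\Sk(\Gf)$ are finite.

If $\Gf$ is an eigenvector of $\sigma_1$, $\delta$, or $\gamma$, then
$a\in\Lambda b$ by~\eqref{eq.action}, so that $Q$ is cyclic. We regard a cyclic
module $Q$ as a ring. Then $\Gf$ defines a point of $\PP^1(Q)$, whose orbit is a
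quotient of $\Sk(\Gf)$.

\begin{definition}
Consider a monovalent $\bullet$-vertex $T\Gf$, so that $\Gf\delta=\lambda\Gf$ with
$\lambda\in T$. The vertex is \emph{good} if $[k]_\lambda Q=0$ for some $k>0$ prime
to $3$. Otherwise it is \emph{bad}.
\end{definition}

The \emph{sum} of two marked modules $\Gf_1,\Gf_2$ is the map $(\Gf_1,\Gf_2)$ onto
its image. Its group $T$ is the subgroup of $T_1\times T_2$ generated by $(t,t)$.
This gives the following lemma.

\begin{lemma}\label{lem.sum}
Let $\Gf_1,\Gf_2$ be of finite type. The skeleton of their sum is a Galois covering
of an orbit in $\Sk(\Gf_1)\times\Sk(\Gf_2)$, and the deck group is a subgroup of
$(T_1\times T_2)/T\cong\Z/\gcd(|T_1|,|T_2|)$. If, at a region of width $w$ of this
orbit, $\sigma_1^w$ multiplies the two rows by $t^i$ and $t^j$, the monodromy about
this region is $i-j$.\qed
\end{lemma}

\begin{lemma}\label{lem.small}
Let $\Gf\colon\AM\to Q$ be of finite type.
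\begin{enumerate}
\item If $\sigma_1$ and $\sigma_2^w$ fix $T\Gf$ and $3\nmid w$, then $Q$ is a
quotient of $\Lambda/[w]_s\oplus\F_4$. If $w=1$, then also $\Gf\sigma_1=t\Gf$.
\item Both $\sigma_1^2$ and $\sigma_2^2$ fix $T\Gf$ if and only if
$(t-1)u=(t^3-1)b=0$, with $u$ as in~\eqref{eq.form}. These relations define a marked
module $P\cong\Lambda_1\oplus\Lambda/(t^3-1)$, whose skeleton is $\Gamma(2)$.
\item If $Q\ne0$ and $\sigma_1^2$ acts trivially on $\Sk(\Gf)$, there are no good
vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Gf\sigma_1=\tau\Gf$, then $a=(\tau-1)b$, and $(\tau-1)(\tau+t)=0$ in the
ring $Q$. The row $\Gf\sigma_2^w=(a-s[w]_sb,\,s^wb)$ must equal $s^w\Gf$, so that
$[w]_s\eta=0$ for $\eta:=(1+t)\tau-1$. In $Q/\eta$ we have $\tau=(1+t)^{-1}$, and the
first relation becomes $\Phi_3=0$. Then $\tau=-t$ and $\tau^3=1$, whence $2=0$.
Thus, $Q/\eta$ is a quotient of $\F_4$, where $[w]_s$ is a unit, and
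$Q=Q/[w]_s\oplus Q/\eta$.

(2) The equations $\Gf\sigma_1^2=t^i\Gf$ and $\Gf\sigma_2^2=t^j\Gf$, $i,j\ge2$, can
be written in terms of $a':=(t-1)a$ and $b':=(t-1)b$ as
\[
[i-2]_ta'=0,\quad a'=-[i]_tb',\quad [j-2]_tb'=0,\quad tb'=-[j]_ta'.
\]
Hence, $\Lambda a'=\Lambda b'$, and $[i]_t=[j]_t=1+t$ on this submodule. The stated
relations follow. Conversely, they imply the equations with $i=j=2$.

(3) A good vertex remains good in a quotient, so we can assume that $Q$ is a field.
If $\Gf\delta=\lambda\Gf$, then $a=\lambda b$ and $\lambda^2+t\lambda+t^2=0$. If
$t=1$, then $\lambda=1$ and the characteristic is $3$. If $t\ne1$, then
$u=\Phi_3=0$ by (2), and $\lambda=t^2$ has order $3$. In both cases the vertex is
bad.
\end{proof}

Let $\tilde\Gf$ be the projection of $\fF$ onto its quotient by the kernel of
$\Ker\deg\to\AM\to Q$. This quotient is isomorphic to $Q\rtimes\Z$. An element
$\beta\in\BG\cdot\Inn\fF$ fixing $\Gf$ induces an automorphism $\theta(\beta)$ of
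$Q\rtimes\Z$ which is trivial on both $Q$ and the quotient $\Z$. Such automorphisms
form an abelian group isomorphic to $Q$, and $\beta$ fixes $\tilde\Gf$ if and only
if $\theta(\beta)$ is trivial.

\begin{lemma}\label{lem.lift}
\begin{enumerate}
\item If $\beta$ fixes $\Gf$ and an element of $\fF$ of degree $1$, then it fixes
$\tilde\Gf$.
\item If $\Gf\delta=\lambda\Gf$, $\lambda\in T$, and $k>0$, then $\delta^k$ fixes
$\tilde\Gf$ if and only if $[k]_\lambda Q=0$.
\item If $\Gf$ is of finite type, a positive power of $\gamma^2$ fixes $\tilde\Gf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is clear. For (2), extend the basis by putting
$\alpha_i:=\delta^{3-i}(\alpha_3)$ for all $i\in\Z$. Then
$\tilde\Gf(\alpha_{i+1}\alpha_i^{-1})=\lambda^{2-i}b$, so that
$\tilde\Gf(\alpha_i\,\delta^k(\alpha_i)^{-1})=\lambda^{3-i}[k]_\lambda b$, and $b$
generates $Q$.

For (3), let $B_\Gf\subset\BG$ be the stabilizer of $\Gf$, of index $i<\infty$, and
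compose $\theta$ with the transfer from $\BG$ to $B_\Gf$. The transfer of
$\sigma_1$ is a product of elements of $B_\Gf$ conjugate to powers of $\sigma_1$,
and these lie in $\Ker\theta$ by (1). Since $\sigma_1$ normally generates $\BG$, the
composition is trivial. The transfer of the central element $\gamma^2$ is
$\gamma^{2i}$.
\end{proof}

\section{Trigonal curves}\label{S.curves}

\subsection{The monodromy}
We recall a few facts from~\cite{D0,Dgen,Dbook}. Let $b_1,\dots,b_r\in B$ include
the points under all singular fibers of $C\cup E$. Let $U$ be the complement of
$C\cup E\cup F_\infty$ and the fibers over these points. It is a fibration whose
fiber has the fundamental group $\fF$. Choose meridians $\mu_i\in\pi_1(U)$ of the
fibers over $b_i$ projecting to a free basis for the group of the base. The
conjugation by $\mu_i$ restricts to an element $\beta_i\in\BG\cdot\Inn\fF$, called
the \emph{local monodromy}. By the Zariski--van Kampen theorem,
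\[
\pi_C=\fF/\{\beta_i(\alpha)=\alpha,\ \alpha\in\fF,\ i=1,\dots,r\}.
\]
We say that $C$ \emph{realizes} $\Gf$ if, for some geometric basis of $\fF$, the
map $\Gf$ factors through $\AM\to\AM_C$. Equivalently, each $\beta_i$ fixes
$\tilde\Gf$. A change of the basis replaces $\Gf$ with $\Gf\beta$,
$\beta\in\BG\cdot\Inn\fF$. Quotients of realizable modules are realizable. The
action of $t$ on $\AM_C$ has finite order.

The images of the $\beta_i$ in $\Gamma$ form the monodromy of the $j$-invariant
$j_C\colon B\to\PP^1$, and they generate a subgroup $H_C$ of finite index. The edges
of a skeleton $S$ fixed by $H_C$ correspond to the lifts
$\tilde\jmath\colon B\to X(S)$ of $j_C$. The image of $\beta_i$ has order $3$ if and
only if $b_i$ is a zero of $j_C$ of order prime to $3$. In a basis in which this
image is $\delta^{\pm1}$, the fixed edge is then the monovalent vertex
$\tilde\jmath(b_i)$.

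Every nonconstant rational function is the $j$-invariant of a proper curve
$y^3+g_2(x)y+g_3(x)=0$. A local substitution $y\mapsto h(x)+x^ly$ near the fiber
$x=0$ is performed by a sequence of Nagata (elementary) transformations in this
fiber. It changes neither $j_C$, nor $U$, nor the meridians of the other fibers.

\begin{lemma}\label{lem.cyclic}
If the local monodromy $\beta$ about a fiber permutes the three branches of $C$
cyclically, then either $\pi_C$ is cyclic or $\beta$ is conjugate to $\delta^k$ for
some $k>0$ prime to $3$.
\end{lemma}

\begin{proof}
Choose affine coordinates so that the fiber is $x=0$ and $(0,0)\notin C$. The
meridian is then a small circle in $y=0$. The branches are the conjugates of a
series $h(x)+cx^{k/3}+\cdots$, where $c\ne0$, $3\nmid k$, and $h$ is a Laurent
polynomial with all exponents less than $k/3$.

If $h=0$, the three punctures form, up to isotopy, an equilateral triangle centered
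at the base point, which turns through the angle $2\pi k/3$. Hence, $\beta$ permutes
three free generators cyclically, and $\pi_C$ is cyclic. If $h\ne0$, divide $y$ by
$h$. This keeps the base point at $0$ and does not change $\beta$. The branches
become $1+c'x^{k'/3}+\cdots$ with $k'>0$. They form a small rotating triangle away
from the base point, and $\beta=\delta^{k'}$ in a suitable basis.
\end{proof}

\subsection{The realization criterion}

\begin{theorem}\label{th.criterion}
A marked module $\Gf$ is realized by a non-isotrivial trigonal curve if and only if
it is of finite type and $\Sk(\Gf)$ is of genus zero and has at most two bad
vertices. Moreover, if $C$ realizes $\Gf$, the lift
$\tilde\jmath\colon B\to X(\Sk(\Gf))$ takes each zero of $j_C$ of order prime to $3$
to a good vertex.
\end{theorem}

\begin{proof}
We can assume that $Q\ne0$. Let $C$ realize $\Gf$. Then $T$ is finite and $H_C$ fixes
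$T\Gf$. Hence, $\Sk(\Gf)$ is finite, $\tilde\jmath$ exists, and the genus is zero.
At a zero of $j_C$ of order prime to $3$, the branches are permuted cyclically. By
Lemmas~\ref{lem.cyclic} and~\ref{lem.lift}(2), the corresponding vertex is good.
Therefore, all ramification indices of $\tilde\jmath$ over a bad vertex are divisible
by $3$, and (R1) leaves at most two such vertices.

Conversely, assume the conditions. Choose a coordinate on
$X(\Sk(\Gf))\cong\PP^1$ in which the bad vertices are among $0$ and $\infty$, and let
$\tilde\jmath(z)=z^3$. Take a proper curve with the resulting $j$-invariant. Its
local monodromies fix $T\Gf$. We modify each singular fiber, say $x=0$, so that its
local monodromy fixes $\tilde\Gf$.

Assume first that some branch $y_1(x)$ is single valued, and let $\alpha\in\fF$ be
its meridian. For $l\gg0$, substitute $y\mapsto y_1(x)+x^ly$. In the old coordinates,
the meridian $\mu_{(l)}$ of the new fiber is the loop $y=y_1(x)+x^l$,
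$|x|=\mathrm{const}$. It lies in a punctured tube about the branch. The group of
this tube is abelian, and in it $\mu_{(l+1)}=\mu_{(l)}\alpha$. Hence, the local
monodromy fixes $\alpha$, and its action on $\AM$ is multiplied by $t$ when $l$
increases by one. Since $T$ is finite, we can choose $l$ so that the monodromy fixes
$\Gf$. By Lemma~\ref{lem.lift}(1), it then fixes $\tilde\Gf$.

Otherwise, the branches are the conjugates of $cx^{k/3}+\cdots$, $3\nmid k$, and the
local monodromy is $\delta^k$ in a suitable basis. By the choice of $\tilde\jmath$,
the corresponding vertex is good, i.e., $[k_0]_\lambda Q=0$ for some $k_0$ prime to
$3$. Multiplying $y$ by a power of $x$, we can replace $k$ with whichever of $k_0$,
$2k_0$ is congruent to it modulo $3$. Now Lemma~\ref{lem.lift}(2) applies.

The section $E$ of the new ruled surface may have positive square. Blowing up its
point in a nonsingular fiber and contracting this fiber, $l$ times in succession,
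we decrease $E^2$ by $l$ and create a fiber with the monodromy $\gamma^{2l}$. By
Lemma~\ref{lem.lift}(3), this monodromy fixes $\tilde\Gf$ for arbitrarily large
values of $l$. We obtain a Hirzebruch surface with the exceptional section $E$ and a
curve realizing $\Gf$.
\end{proof}

\section{Proof of Theorems~\ref{th.roots} and~\ref{th.exc}}\label{S.exc}

\subsection{The set-up}
Fix a maximal ideal $\mm=(p,\psi_\xi)$, and let $\kk:=\Lambda/\mm$ and $q:=|\kk|$.
Assume that $N=\ord(-\xi)\ge7$, and let $M:=\ord\xi$, so that
$M/N\in\{\frac12,1,2\}$. Denote by $G$ and $\bar G=\bar G_\mm$ the images of $\BG$ in
$GL(2,\kk)$ and $PGL(2,\kk)$. Let $\F_r:=\F_p(\xi+\xi^{-1})$. If $r\ne q$, then
$q=r^2$, $N\mid r+1$, and~\eqref{eq.form} is a nondegenerate Hermitian form on
$\kk^2$.

\begin{lemma}\label{lem.image}
The commutator subgroup of $G$ is $SL(2,\kk)$ if $r=q$ and $SU(2,\kk)$ otherwise.
\end{lemma}

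\begin{proof}
By Dickson's theorem~\cite[II.8.27]{Hu}, a finite subgroup of $PGL(2,\bar\F_p)$ with
no fixed point on $\PP^1$ is dihedral, $\mathbb A_4$, $\mathbb S_4$, $\mathbb A_5$, or
conjugate to $PSL(2,\F)$ or $PGL(2,\F)$ for a finite field $\F$. The group $\bar G$
has no fixed point, as $\Phi_3(\xi)\ne0$. It is generated by elements of order $2$
and $3$ and has an element of order $N\ge7$. Hence, it is of the last kind, and
$[G,G]$ is conjugate to $SL(2,\F)$. The field $\F$ is generated by the traces of
$[G,G]$. These traces lie in $\F_r$ because~\eqref{eq.form} is invariant, and one of
them is $\tr\sigma_1\sigma_2^{-1}=1-\xi-\xi^{-1}$. Thus, $\F=\F_r$, and it remains to
compare the orders.
\end{proof}

\subsection{The skeletons of genus zero}

\begin{lemma}[cf.~\cite{D2}]\label{lem.13}
For an epimorphism $\Gf\colon\AM\to\kk$, the skeleton $\Sk(\Gf)$ is of genus zero if
and only if $(p,N)$ is as in Table~\ref{tab}, or $(19,18)$, or $(37,9)$. In these
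cases $r=q$ and $\Sk(\Gf)=(\kk^2\smallsetminus0)/T$.
\end{lemma}

\begin{proof}
Let $L\subset\PP^1(\kk)$ be the orbit of $\Gf$. A point of $L$ not fixed by $\sigma_1$
carries edges of width $N$, which contribute $6/N-1$ to $\chi/m$. The other
contributions are as follows.
\begin{itemize}
\item The $1$-eigenline of $\sigma_1$ gives $5$. The $s$-eigenline gives $5$ if
$-1\in T$ and $2$ otherwise.
\item The eigenvalues of $\gamma$ are $\pm t^{3/2}$. If $M$ is odd, exactly one
eigenline has its eigenvalue in $T$, and it gives $3$. If $M$ is even, there is no
such line.
\item The eigenvalues of $\delta$ are $t\omega^{\pm1}$, where $\Phi_3(\omega)=0$. If
$p\ne3$, they are in $T$ if and only if $3\mid N$, and then two eigenlines give $4$
each. If $p=3$, the only eigenline gives $4$.
\end{itemize}
The diagonalizable matrices contribute a total of $c_1$, where $c_1=18$ if $3\mid N$
and $c_1=10$ otherwise. The others contribute $c_2$, where $c_2=3$, $4$, or $0$ for
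$p=2$, $p=3$, or $p\ge5$, respectively.

If $r=q$, the action on $\kk^2\smallsetminus0$ is transitive. Hence, $m=(q-1)/M$ and
\[
\chi/m=c_1+c_2-(q-1)(1-6/N).
\]
Here, $q=iN+1$ is the least power of $p$ of this form, and the inequality $\chi>0$
reads $i(N-6)<c_1+c_2$. Its solutions $(q,N)$ are $(8,7)$, $(29,7)$, $(43,7)$,
$(9,8)$, $(17,8)$, $(25,8)$, $(19,9)$, $(37,9)$, $(11,10)$, $(13,12)$, $(25,12)$,
$(16,15)$, and $(19,18)$.

Let $r\ne q$. All eigenvalues that contribute have norm $1$. A line on which a
nonscalar unitary matrix has such an eigenvalue is isotropic if and only if the
matrix is not diagonalizable. If $L$ consists of the $r^2-r$ nonisotropic lines,
then
\[
\chi/m=c_1-(r+1)(r-2)(1-6/N)\le c_1-(r-2)(N-6)\le0,
\]
since $r\ge N-1$, and $r\ge13$ if $N=7$. If $L$ consists of the $r+1$ isotropic
lines, then $\chi/m=c_2-(r+1)(1-6/N)\le0$. Indeed, $N\ge9$ if $p=2$, and either
$N=10$ or $r\ge27$ if $p=3$.
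\end{proof}

\subsection{End of the proof of Theorem~\ref{th.roots}}
For $p>0$, one has $\Delta_{C,p}(\xi)=0$ if and only if $\kk$ is a quotient of
$\AM_C$. Let $N\ge7$. We count the bad vertices of the skeletons in
Lemma~\ref{lem.13}. If $3\nmid N$, then $n_\bullet\le1$. If $3\mid N$, there are $m$
monovalent $\bullet$-vertices for each of the two values
$\lambda=t\omega^{\pm1}\ne1$, and such a vertex is good if and only if
$3\nmid\ord\lambda$. Hence, the number of bad vertices is $m$ if $9\nmid N$ and $2m$
if $9\mid N$. For
\[
(p,N)=(2,15),\ (5,12),\ (13,12),\ (19,9),\ (19,18),\ (37,9),
\]
this number is $1,2,1,2,4,4$, respectively. By Theorem~\ref{th.criterion}, exactly
the last two pairs are not realizable.

If $N=1$, the skeleton is $\Gamma_1(p)$. It is of genus zero if and only if $p\le7$,
and then $n_\bullet\le1$. The modules $\AM/[N]_s$, $2\le N\le5$, and $P$ are
realizable, as their skeletons are $\Gamma(N)$ and $\Gamma(2)$. They provide all
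roots with $2\le N\le6$, in every characteristic. Finally, a root in characteristic
zero has $N<\infty$ and gives rise to a root with the same $N$ in every
characteristic not dividing $N$. Hence, $2\le N\le6$.\qed

\subsection{The higher torsion}
In the rest of this section, $(p,N)$ is as in Table~\ref{tab}.

\begin{lemma}\label{lem.simple}
If $\kk$ is a quotient of $\AM_C$, the localization of $\AM_C$ at $\mm$ is $\kk$.
\end{lemma}

\begin{proof}
The skeleton of $\kk^2$ has no monovalent vertices, and all its widths are $N$, so
that $\chi<0$. By Nakayama's lemma, it remains to rule out a local ring $R$ of length
two with the residue field $\kk$.

Observe first that, if $s^N=1$ in $R$, the maximal ideal of $R$ is $pR$. In this case,
if $p=2$, then $\gamma$ has no fixed point on $\PP^1(R)$, as $t^3=-s^3$ is not a
square. If $p=3$, then $\delta$ has no fixed point, as
$\lambda^2+t\lambda+t^2=(\lambda-t)^2+3t\lambda$ has no root in $R$.

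We claim that $\Gamma$ is transitive on $\PP^1(R)$. Let $W$ be the kernel of the map
from the image of $\BG$ in $PGL(2,R)$ to $\bar G$. It acts by translations on the
fibers of $\PP^1(R)\to\PP^1(\kk)$. If $W\ne1$, the translations of some fiber form a
nonzero subgroup of $\kk$. By Lemma~\ref{lem.image}, this subgroup is stable under
the multiplication by squares, so it is $\kk$, and the claim follows. If $W=1$, then
$s^N=1$. For $p\ge5$ this case is impossible, since a lift $1+Y$ of a nontrivial
unipotent matrix has the nonscalar power $(1+Y)^p=1+pY$. For $p=2,3$, the group
$\bar G$ is $SL(2,8)$, $SL(2,16)$, or $PGL(2,9)$. Its elements of order $p$ are all
conjugate, so they have no fixed points on $\PP^1(R)$. A Sylow $p$-subgroup, of order
$q$, is therefore transitive on the fiber that it preserves. This proves the claim.

Let $N'\in\{N,pN\}$ be the order of $s$ in $R$. The skeleton $\PP^1(R)$ has $2$ edges
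of width $1$, $2q-2$ edges of width $N$, and $q^2-q$ edges of width $N'$. Each of
$\delta$, $\gamma$ has at most $2$ fixed points if its eigenvalues modulo $\mm$ are
distinct, and at most $q$ otherwise. For $p\ge5$, we get
$\chi\le24-(q^2+q-2)(1-6/N)<0$. For $q=16$, we get $\chi\le66-162$. For $q=8$,
$\delta$ has no fixed points, and $\chi\le10-10$ if $N'=N$ and $\chi\le34-2-32$
otherwise. For $q=9$, $\gamma$ has no fixed points, and $\chi\le10-22$ if $N'=N$ and
$\chi\le46-4-54$ otherwise. In all cases the genus is positive.
\end{proof}

\subsection{The reciprocal root}
Since $r=q$, the ideal $\mm':=(p,\psi_{1/\xi})$ is distinct from $\mm$.

\begin{lemma}\label{lem.double}
The module $\kk\oplus\kk'$ has a realizable marking if and only if $q=8$ or $9$. For
such a marking, $(n_\circ,n_\bullet)=(7,0)$ or $(0,8)$, respectively.
\end{lemma}

\begin{proof}
By means of~\eqref{eq.form}, a marking is identified with a pair $(\Gf,v)$ of a nonzero
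row and a nonzero column over $\kk$. A braid $\beta$ takes it to
$(\Gf\beta,\beta^{-1}v)$, and $t$ takes it to $(\xi\Gf,\xi^{-1}v)$.

If $\Gf v\ne0$, the skeleton maps onto the set of the $q^2+q$ ordered pairs of distinct
points of $\PP^1(\kk)$. This set has two edges of width $1$, and the others have width
$N$. Each of $\delta$, $\gamma$ fixes two pairs if it is diagonalizable over $\kk$ and
none otherwise. The estimates made above for $N'=N$ give $\chi\le0$.

If $\Gf v=0$, a braid fixes the edge if and only if $\Gf$ is its eigenvector and its two
eigenvalues are equal and lie in $T$. Hence, all widths are $N$, and the projection to
$\PP^1(\kk)$ gives $\chi/m=c_2-(q+1)(1-6/N)$. This is positive for $q=8$ and $9$ only.
Then $\chi=12$ gives $m=7$ and $8$, respectively, and $m$ is the number of monovalent
vertices. For $q=9$ they are good, since $\lambda=t$ and $[8]_t=0$.
\end{proof}

\subsection{The other summands}
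Let $\Delta_{C,p}(\xi)=0$. By Lemma~\ref{lem.simple}, $\AM_C$ is $\kk\oplus Q$ or
$\kk\oplus\kk'\oplus Q$, where neither $\mm$ nor $\mm'$ is in the support of $Q$. Let
$S:=\Sk(Q)$.

\begin{lemma}\label{lem.connected}
The action of $\Gamma$ on $\Sk(\kk)\times S$ is transitive.
\end{lemma}

\begin{proof}
Since $Q$ is finitely generated over $\Z$, we can replace it with a finite quotient
having the same skeleton. For a maximal ideal $\mathfrak n$ in the support of $Q$, let
$K_{\mathfrak n}$ be the kernel of $\BG\to\bar G_{\mathfrak n}$.

Suppose that $K_{\mathfrak n}$ has trivial image in $\bar G$. Then there is an
epimorphism $\bar G_{\mathfrak n}\to\bar G$, $\sigma_i\mapsto\sigma_i$. In view of the
orders of $\sigma_1$ and $\bar G$, Theorem~\ref{th.roots} shows that $\mathfrak n$ is
exceptional. By Lemma~\ref{lem.image}, the epimorphism is then an isomorphism and the
two fields have the same order. The automorphisms of $PSL(2,\kk)$ are semilinear.
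Comparing the ratios of the eigenvalues of $\sigma_1$, we get $\mathfrak n=\mm$ or
$\mm'$, a contradiction.

Thus, the image of each $K_{\mathfrak n}$ in $G$ contains the perfect group
$SL(2,\kk)$. Taking commutators, we see that the same holds for
$\bigcap K_{\mathfrak n}$ and for all terms of its derived series. One of these terms
acts trivially on $S$, and it is transitive on $\Sk(\kk)$.
\end{proof}

\begin{lemma}\label{lem.S}
Either $S$ is a single edge, or one of the following holds:
\begin{itemize}
\item $(p,N)=(2,7)$, $(11,10)$, or $(17,8)$, and $S$ is $\Gamma_0(2)$;
\item $(p,N)=(2,15)$, $(13,12)$, or $(19,9)$, and $S$ is $\Gamma^2$;
\item $(p,N)=(3,8)$, and $S$ is $\Gamma^2$, $\Gamma_0(2)$, $\Gamma(2)$, or $\Gamma_0(4)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n:=|S|>1$, and let $\iota(\beta)$ be $n$ minus the number of orbits of $\beta$ on
$S$. Put $x:=\iota(\sigma_1)$, $y:=\iota(\gamma)\le n/2$, and
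$z:=\iota(\delta)\le2n/3$. Both $S$ and $\Sk(\kk)\times S$ are of genus zero. The
Riemann--Hurwitz formula for their maps to $\PP^1$ and $X(\Sk(\kk))$ gives
\begin{equation}\label{eq.RH}
x+y+z=2n-2=\sum_w\iota(\sigma_1^w)+n_\circ y+n_\bullet z.
\end{equation}
Here, $w$ runs over the region widths of $\Sk(\kk)$, and $n_\circ,n_\bullet$ also refer
to $\Sk(\kk)$. In particular, $x\ge5n/6-2$. Besides, $2x\ge n-1$, since $\sigma_1$ and
$\sigma_2$ generate a transitive group. The skeletons with $n=2,3$ are $\Gamma^2$,
$\Gamma_0(2)$, $\Gamma^3$, with $(x,y,z)=(1,1,0)$, $(1,1,2)$, $(2,0,2)$.

If $\Sk(\kk)$ has at least four monogons, then $2x=n-1$, whence $n=3$ and $S$ is
$\Gamma_0(2)$. All other terms in~\eqref{eq.RH} must vanish, which leaves $(17,8)$ only.

For $(2,15)$, $(13,12)$, and $(19,9)$, we get $x+z\le y$. Hence, $2n-2\le n$ and $n=2$.

For $(11,10)$, we get $x+y+\iota(\sigma_1^2)\le z$. Hence, $n\le3$ and $S$ is
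$\Gamma_0(2)$.

For $(2,7)$, we get $x+\iota(\sigma_1^7)=z$, so that $n\le12$. If $S$ has no heptagon,
then $n-1\le2x=z$ and $S$ is $\Gamma_0(2)$. Otherwise, $x\ge6$, $z=2x-6$, and
$y=2n+4-3x$. The bounds on $y$ and $z$ then force $n=9$ and $(x,y,z)=(6,4,6)$. Such a
skeleton is unique: it has a trivalent vertex joined to two loops and to a monovalent
$\circ$-vertex. Thus, $S\cong\Sk(\kk)$, contrary to Lemma~\ref{lem.connected}.

For $(3,8)$, we get $x+\iota(\sigma_1^8)=y$, so that $n\le6$ and $S$ is not $\Gamma^3$.
If $n=4$, then $S$ consists of two bigons, which is impossible for a quotient of
$\Gamma/\Gamma(2)$. If $n=5$, then $x=y=2$ and $z=4>2n/3$. If $n=6$, then
$(x,y,z)=(3,3,4)$ and $S$ is $\Gamma(2)$ or $\Gamma_0(4)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th.exc}}\label{s.end}
We start with the restrictions. By Lemma~\ref{lem.double}, we can assume that $Q\ne0$.
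By Lemmas~\ref{lem.S} and~\ref{lem.small}(3), $S$ has no good vertices. Hence, by
Theorem~\ref{th.criterion}, the orders of all zeros of $j_C$ are divisible by $3$. In
view of (R1), $j_C$ cannot lift to a skeleton with $n_\bullet>2$. This rules out the
pair $(5,12)$, the second item of Lemma~\ref{lem.S} (where $\Sk(\kk)\times S$ has
$n_\bullet=4$), and the presence of $\kk'$ for $q=9$.

For the other pairs with $3\mid N$, Lemma~\ref{lem.small}(1) now shows that $Q=\F_4$ and
that $\sigma_1$ multiplies the marking of $Q$ by $t$. By Lemma~\ref{lem.sum},
$\Sk(\kk\oplus Q)\to\Sk(\kk)$ is a triple covering ramified over the monogon with the
eigenvalue $1$. This monogon and the two monovalent $\bullet$-vertices contradict (R1).
Thus, $\AM_C=\kk$ whenever $3\mid N$.

If $q=8$ and $\kk'$ is present, then $S$ is not $\Gamma_0(2)$. Indeed, $\Gamma$ acts on
$\Sk(\kk\oplus\kk')$ through $SL(2,8)$, so the product would be a connected triple
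covering of this skeleton with at least seven branch points, hence of positive genus.

In the remaining cases, Lemma~\ref{lem.small}(1) and (2) give the bounds in the table,
unless $S$ is $\Gamma_0(4)$. In that case $q=9$ and $Q$ is a quotient of
$\Lambda/[4]_s\oplus\F_4$. On the square of $S$, the braid $\sigma_1^4$ has the eigenvalue
$t^4$. The identity
\[
\gamma^2=\sigma_1\cdot\sigma_2^2\sigma_1\sigma_2^{-2}\cdot\sigma_2^4
\]
shows that the eigenvalues of $\sigma_1$ on the two monogons of $S$ are $t^j$ and
$t^{-1-j}$ for some $j$. On the monogons of $\Sk(\kk)$ they are $1$ and $t^5$. Hence, the
covering in Lemma~\ref{lem.sum} has the monodromies $-j$, $5-j$, $1+j$, $6+j$ about the
four monogons of $\Sk(\kk)\times S$, and its other monodromies are multiples of $4$. Three
of these numbers are nonzero modulo $4$, and exactly two are odd. By (R2), the genus is
zero if and only if the order of $t$ on $Q$ is not divisible by $4$. Equivalently, $Q$ is
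a quotient of $\Lambda/([4]_s,t^2-1)\oplus\F_4=\Lambda_{1,2}\oplus\F_4$.

For the existence, mark $\F_4$ by $(s-1,1)$, mark $\Lambda_1$ and $\Lambda_{1,2}$ by
$(0,1)$, and mark $P$ as in Lemma~\ref{lem.small}. The skeletons are $\Gamma$,
$\Gamma_0(2)$, $\Gamma_0(4)$, $\Gamma(2)$, and the orders of $t$ are $3,1,2,3$. For each
module $\kk\oplus Q$ in the table, the product $\Sk(\kk)\times S$ is transitive, since
$\Gamma$ acts on $S$ through a solvable group. It satisfies~\eqref{eq.RH}, so it is of
genus zero. The covering in Lemma~\ref{lem.sum} is trivial, except in the case of
$\Lambda_{1,2}$ just treated. Likewise, adding $\F_4$ does not change $\Sk(\kk\oplus\kk')$
for $q=8$. If $Q\ne0$, these skeletons have $n_\bullet=0$. Together with
Theorem~\ref{th.roots} and Lemma~\ref{lem.double}, Theorem~\ref{th.criterion} shows that
each module in the table is a quotient of some $\AM_C$. This $\AM_C$ is in turn a quotient
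of a module listed for the same $\xi$, and none of these modules is a quotient of another.
A surjective endomorphism of a finitely generated $\Lambda$-module is bijective, so both
epimorphisms are isomorphisms.\qed

\section{Proof of Theorem~\ref{th.all}}\label{S.all}

In \S\ref{s.2-6} and \S\ref{s.1}, $\mm$ is a maximal ideal with $p\ge5$, and $\kk$, $q$,
$N$ have the same meaning as above. We fix a realizable marked module
$\Gf\colon\AM\to Q\ne0$ annihilated by a power of $\mm$, and we let $S:=\Sk(\Gf)$.

\subsection{The case $2\le N\le6$}\label{s.2-6}
If $N\le5$, the image of $\Gamma$ in $PGL(2,\kk)$ is $\Gamma/\Gamma(N)$. Its order is prime
to $p$, so the stabilizers of points of $\PP^1(\kk)$ are cyclic.

If $N=6$, then $\Gamma$ fixes the point $(s-1:1)$, which we call \emph{degenerate}. Its
complement is a \emph{Latt\`es skeleton}, by which we mean an affine line over $\kk$ on
which $\sigma_1,\sigma_2$ act as affine maps with a common multiplier of order $6$ and
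distinct fixed points. Such an action is transitive, as its translations form a nonzero
module over $\F_p[s]=\kk$.

Put $Q':=[N]_sQ$ and $\Gf':=[N]_s\Gf$. Since $t^{2N}=1$ modulo $[N]_s$ and $p\nmid2N$,
\begin{equation}\label{eq.tau}
\text{two elements of $T$ congruent modulo $\mm$ differ by a multiple of $[N]_s$.}
\end{equation}
By~\eqref{eq.power}, all widths in $S$ divide $Np^i$ for $i\gg0$. If
$\Gf\sigma_1^N=\tau\Gf$, then $\Gf'(\sigma_1-1)=(\tau-1)\Gf$, which is a multiple of $\Gf'$
by~\eqref{eq.tau}. Thus,
\begin{equation}\label{eq.width}
\text{$p$ divides the width of $T\Gf$ unless $\Gf'$ is an eigenvector of $\sigma_1$.}
\end{equation}

\begin{lemma}\label{lem.layer}
Assume that $Q'\cong\kk$ and that the orbit $L\subset\PP^1(\kk)$ of $\Gf'$ is not a single
point.
\begin{enumerate}
\item A braid $\beta$ with distinct eigenvalues modulo $\mm$ fixes at most $m/p$ of the $m$
edges over any point of $L$.
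\item One has $N=2$ and $|L|=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gf\beta=\tau\Gf$, $\tau\in T$. The normal closure of $\sigma_1^N$ acts by
$\Gf\mapsto\Gf+\Gf'Y$, where $Y$ runs over the additive span $W$ of the conjugates of
$\sigma_1-1$ modulo $\mm$. Suppose that $\beta$ also multiplies $\Gf+\Gf'Y$ by some
$\tau'\in T$. Then $\tau'\equiv\tau\bmod\mm$, and $\Gf'Y(\beta-\tau)\in\kk\Gf'$
by~\eqref{eq.tau}. As the eigenvalues are distinct, $\Gf'Y\in\kk\Gf'$. Hence, in each orbit
of the normal closure, the proportion of the edges fixed by $\beta$ is at most $1/q'$, where
$q'$ is the order of the image of $\Gf'W$ in $\kk^2/\kk\Gf'$. This image is nonzero because
$|L|>1$, so that $q'\ge p$. Note also that it is stable under the multiplication by the
ratio of the eigenvalues of $\beta$.

(2) Let $\ell$, $\ell_\bullet$, $\ell_\circ$ be the numbers of the fixed points of
$\sigma_1$, $\delta$, $\gamma$ in $L$. Over a point not fixed by $\sigma_1$, the widths are
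divisible by $Np$, see~\eqref{eq.width}. Over a fixed point, the number of regions is at most
the average, over $0\le i<N$, of the numbers of the edges fixed by $\sigma_1^i$. Therefore,
\begin{align*}
\frac{\chi(S)}m&\le-|L|+\frac{6(|L|-\ell)}{Np}+\frac{6\ell}N\Bigl(1+\frac{N-1}p\Bigr)
 +\frac{4\ell_\bullet+3\ell_\circ}p\\
&=\frac{\chi(L)}p-\Bigl(1-\frac1p\Bigr)D,\qquad\text{where }D:=|L|-\frac{6\ell}N.
\end{align*}
It follows that $(p-1)D<12$. If $\ell=0$, this leaves only $|L|=2$, $N=2$, $p=5$. That is
impossible, as $\delta$ has no eigenvalue in $\F_5$. If $\ell>0$, then, for $N=2,\dots,6$,
\[
(|L|,\ell)=(3,1),\ (4,1),\ (6,2),\ (12,2),\ (q,1).
\]
This leaves $N=2$, or $N=3$ and $p=5$. In the latter case $q'=25$, and the same count gives
$\chi/m\le-4+\frac65+2(1+\frac2{25})+\frac4{25}<0$.
\end{proof}

\begin{proposition}\label{prop.local}
\begin{enumerate}
\item If $N=3,4,5$, then $\Phi_N(s)Q=0$.
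\item If $N=2$, then $(t-1)Q$ is cyclic and $(t-1)^2Q=0$.
\item If $N=6$, then $Q$ is cyclic and $\Phi_3^2Q=0$. If $\Phi_3Q\ne0$, then
$\Gf\bmod\mm$ is degenerate and $S$ maps onto a Latt\`es skeleton.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise, Lemma~\ref{lem.layer} would apply to a quotient of $Q$.

(2) If $Q$ is not cyclic, then $S$ covers $\Gamma(2)$, so it has even widths and no
monovalent vertices. If $Q'$ were not cyclic, all widths would therefore be divisible by
$2p$, see~\eqref{eq.width}, and $\chi<0$.

Suppose that $(t-1)^2Q\ne0$. Passing to a quotient, we can assume that $(t-1)^2Q\cong\kk$.
Let $L'\subset\PP^1(Q')$ be the orbit of $\Gf'$. Its reduction $L\subset\PP^1(\kk)$ has three
points by Lemma~\ref{lem.layer}. Thus, $n_\bullet=0$, and each of $\sigma_1,\gamma$ fixes one
point of $L$. That point has a unique fixed lift to the projective line over any local ring in
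question. The braid $\sigma_1^2$ acts trivially on $L$ and with order $p$ on $L'$, so that
$|L'|\ge3p$. By~\eqref{eq.width}, the proportion of the edges of width prime to $p$ is at most
$1/(3p)$.

An edge of odd width is an eigenvector of $\sigma_1$, see~\eqref{eq.power}. Such edges and
monovalent $\circ$-vertices exist only if $Q$ is cyclic. In this case, let
$L''\subset\PP^1(Q)$ be the orbit of $\Gf$. The commutator
\[
[\sigma_1^2,\sigma_2^2]=1+(t-1)^2(\sigma_1\sigma_2-\sigma_2\sigma_1)
\]
acts trivially on $L'$. It acts with order $p$ on $L''$, since a nonscalar matrix has at most
two eigenlines. Hence, $|L''|\ge3p^2$, and each of the two kinds of edges makes up at most
$1/(3p^2)$ of $S$. In all cases,
\[
\frac{\chi(S)}{|S|}\le-1+6\Bigl(\frac1{3p^2}+\frac1{6p}+\frac1{2p}\Bigr)+\frac1{p^2}<0,
\]
a contradiction.

(3) The skeleton of $\kk^2$ has only hexagons and no monovalent vertices, so that $\chi=0$.
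Hence, $Q$ is cyclic. Let $Q'=\Phi_3Q\ne0$. By Lemma~\ref{lem.layer}, $\Gf\bmod\mm$ is
degenerate. Its skeleton is $\Gamma^2$, with two bad vertices by Lemma~\ref{lem.small}(3).
Therefore, $S$ has even widths, $n_\circ=0$, and no good vertices. By
Theorem~\ref{th.criterion}, $n_\bullet\le2$, so the sum over the edges in~\eqref{eq.Euler} is
positive.

The orbit $L'\subset\PP^1(Q')$ of $\Gf'$ has at most one point fixed by $\sigma_1$, and the
other orbits of $\sigma_1$ have lengths divisible by $6$. If $\Phi_3Q'\ne0$, then $|L'|>1$,
see \S\ref{s.Burau}. By~\eqref{eq.width}, the sum would be at most $m(2+6(1/p-1))<0$. Thus,
$\Phi_3^2Q=0$.

Since the sum is positive, $S$ has a bigon. On this bigon, $\Gf$ is an eigenvector of
$\sigma_1$, hence proportional to $(s-1,1)$. The point $(s-1:1)\in\PP^1(Q/\Phi_3)$ is fixed by
$\Gamma$, and its $q$ lifts to $\PP^1(Q/\mm\Phi_3)$ form the required Latt\`es skeleton.
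\end{proof}

\subsection{The case $N=1$}\label{s.1}
Here, $p=5$ or $7$, and $T=\pm\langle s\rangle$. The skeleton $S$ covers $\Gamma_1(p)$, which
has $(p-1)/2$ monogons, $(p-1)/2$ regions of width $p$, and no monovalent vertices. All widths
in $S$ are powers of $p$. Put $\epsilon:=s-1$.

\begin{proposition}[cf.~\cite{U1}]\label{prop.N=1}
If $p=7$, then $Q$ is a quotient of $\Lambda/(7,\epsilon^2)$. If $p=5$, then either
$\Phi_{10}Q=0$, or $Q=\Z/25$ and $s\ne1$.
\end{proposition}

\begin{proof}
We begin with two remarks on a cyclic module $Q$. First, if $a$ is a unit,
then~\eqref{eq.power} shows that $\sigma_1^w$ fixes the point $(a:b)$ if and only if $[w]_s=0$.
Hence, if $[p]_s\ne0$, all regions over the $p$-gons of $\Gamma_1(p)$ have widths divisible by
$p^2$.

Second, let $K=\kappa Q\subset\mm Q$ be an ideal of order $p$ with $1+K\not\subset T$. Assume
that some braid acts as $1+\kappa Y$ with $0\ne Y\in\mathfrak{sl}(2,\F_p)$. We claim that
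monogons then make up at most $1/(p(p+1))$ of the edges. Indeed, $\mathfrak{sl}(2,\F_p)$ is
irreducible under $SL(2,\F_p)$, so all values of $Y$ occur, and the orbit of $\Gf$ is stable
under the translations by $K\times K$. A monogon has $a\in\mm Q$, which holds for $1/(p+1)$ of
the rows, and $1+a/b\in T$, which holds for at most one of the $p$ rows in $(a+K,b)$.

Let $p=7$. Since $\Gamma(7)$ has genus $3$, the module $Q$ is cyclic. By the first remark and
(R1), $[7]_s=0$. Thus, $Q$ is a quotient of the discrete valuation ring $\Z_7[s]/[7]_s$, and it
remains to rule out $\F_7[\epsilon]/\epsilon^3$. In this ring, $\beta:=\sigma_1\sigma_2^{-1}$
has trace $3+\epsilon^2$. Hence, $\tr\beta^2=-\epsilon^2$ and $\beta^8=1+2\epsilon^2\beta^2$.
The second remark gives $\chi/|S|\le-1+6(\frac1{56}+\frac17)<0$.

Let $p=5$ and $K:=[5]_sQ=\Phi_{10}Q\ne0$. Assume first that $|K|=5$, so that $s^5=1$. If $Q$ is
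not cyclic, there are no monogons. On a pentagon we have $(0,[5]_sa)=(\tau-1)\Gf$ with
$\tau\in\langle s\rangle$. Therefore, either $[5]_sa=0$, or $\epsilon Q=K$ and $\epsilon a=0$.
Each condition states that a nonzero row over $\F_5$ has zero first entry, so it holds for at
most $\frac16$ of the edges. Thus, $\chi/|S|\le-1+6(\frac1{15}+\frac1{25})<0$. If $Q$ is cyclic
and $1+K\not\subset T$, the two remarks, the second one applied to $\sigma_1^5$, give
$\chi/|S|\le-1+6(\frac1{30}+\frac1{30}+\frac1{30})<0$. Hence, $Q$ is cyclic and
$1+K=\langle s\rangle$. Then $K=\epsilon Q$, $|Q|=25$, and $5=[5]_s\ne0$, as stated.

In general, a quotient of $Q$ by a maximal submodule of $K$ is of the form just described. In
particular, $Q$ is cyclic. If $|Q|>25$, then $Q$ has a quotient $\Lambda/\mm^2$ or $\Z/125$,
with $\epsilon\ne0\bmod25$ in the second case. The first ring maps onto $\Z/25$ with $s=1$,
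which has been ruled out. On the $150$ points of $\PP^1(\Z/125)$, the braid $\sigma_1$ is
transitive on the $125$ points with $a$ invertible, and $\sigma_2$ on those with $b$ invertible.
Thus, $\Gamma$ is transitive. The fixed points of $\sigma_1$ are the ten points $(z:1)$ with
$z(z-\epsilon)=0$. Hence, $\chi/m\le50+3-119<0$.
\end{proof}

Both $\Lambda/(7,\epsilon^2)$ and $\Z/25$ with $s\ne1$ are realizable. Indeed, in these rings
$1+\mm\subset T$, and $\Gf\sigma_1=(1+a/b)\Gf$ whenever $a\in\mm$. Thus, the covering of
$\Gamma_1(p)$ is unramified over the monogons. For $p=7$ it is unramified everywhere, and for
$p=5$ it is the cyclic covering of degree $5$ branched at the two pentagons.

\subsection{Reduction to the nine modules}
Let $C$ be as in Theorem~\ref{th.all}, and let $H:=H_C$. The polynomials $\Phi_N(s)$,
$N=2,\dots,6$, are $-\Phi_1,\Phi_6,\Phi_4,\Phi_{10},\Phi_3$. They are pairwise comaximal in
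$\Lambda[\frac16]$. By Theorem~\ref{th.roots},
\[
\AM_C[\tfrac16]=Q_2\oplus\dots\oplus Q_6\oplus Q_7,
\]
where $Q_N$, $N\le6$, is supported on $\Phi_N(s)=0$ and $Q_7$ is supported at $(7,t+1)$.
Propositions~\ref{prop.local} and~\ref{prop.N=1} describe all local quotients of these modules.
The rings $\Lambda/\Phi_N(s)$ are principal ideal domains, so a locally cyclic $Q_N$ is cyclic.
Since $t$ has finite order, $\Phi_1Q_2$ and $\Phi_3Q_6$ are finite. It follows that, for some
$n$, the module $Q_6$ is a quotient of $\Lambda_{3,n}[\frac16]$ and $Q_2$ is a quotient of
$(\Lambda_1\oplus\Lambda_{1,n})[\frac16]$. For the latter, choose one of the two generators in
the kernel of the map from $Q_2$ onto the finite cyclic group $\Phi_1Q_2$.

Let $N\in\{2,3,4,5,7\}$. If $Q_N$ is not cyclic, then $H\subset\Gamma(N)$. If $Q_N\ne0$, then
$H$ is subconjugate to $\Gamma_1(N)$. This is clear for the ideals $(p,t+1)$. For the others, the
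stabilizer in $\Gamma/\Gamma(N)$ of an edge of $\Sk(\kk)$ is cyclic. It contains no conjugate of
$\delta$ unless $3\mid M$ and none of $\gamma$ unless $M$ is odd, where $M=\ord t=1,6,4,10$ for
$N=2,3,4,5$. Hence, it is subconjugate to $\langle\sigma_1\rangle$.

If $Q_6$ has a degenerate quotient, then $H\subset\Gamma(2)$. Indeed, $j_C$ lifts to
$X(\Gamma^2)$, with the ramification indices over both bad vertices divisible by $3$. Since
$B\cong\PP^1$, it lifts further to the cyclic triple covering $X(2)$.

Let $\nu_1$ be the least common multiple of those $N\ne6$ for which $Q_N\ne0$, and let $\nu_2$ be
that of those for which $Q_N$ is not cyclic. If $Q_6$ has a degenerate quotient, include $2$ in
both. Then $H$ is subconjugate to $\Gamma_0(\nu_1)\cap\Gamma^0(\nu_2)$, which is conjugate in
$PSL(2,\mathbb R)$ to $\Gamma_0(\nu_1\nu_2)$. Classically, $\Gamma_0(\nu)$ is of genus zero only
for $\nu\le10$ and $\nu=12,13,16,18,25$. Hence, $(\nu_1,\nu_2)$ divides, componentwise, one of
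\begin{equation}\label{eq.pairs}
(5,5),\ (10,1),\ (12,1),\ (4,4),\ (6,2),\ (6,3),\ (7,1).
\end{equation}

If $\Phi_1Q_2\ne0$, let $S_2$ be the skeleton of a quotient as in Lemma~\ref{lem.layer}. Its
widths divide $2p$, and it has $n_\bullet=0$. At least $\frac23$ of its edges have width $2p$,
and at most $1/(3p)$ have odd width. We consider four cases, each excluding the previous ones.

\smallskip\noindent\emph{Case 1: $H$ fixes an edge of a Latt\`es skeleton $L$.}
Let $S$ be a skeleton with an edge fixed by $H$ and all widths prime to $3$. The normal closure
of $\sigma_1^6$ acts trivially on $L$. Its orbits on $S$ form a quotient of $\Gamma/\Gamma(2)$,
whose order is prime to $|L|$. Hence, $S\times L$ is transitive. Each of $\sigma_1,\delta,\gamma$
has one fixed point in $L$, so that
\[
\chi(S\times L)=\chi(S)+(|L|-1)\sum_{e\in S}\Bigl(\frac6{\operatorname{lcm}(6,w(e))}-1\Bigr).
\]
Both skeletons are of genus zero, so all widths in $S$ divide $2$. Taking for $S$ the skeletons
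$\Gamma_1(N)$, $N=4,5,7$, and $S_2$, we conclude that $Q_4=Q_5=Q_7=\Phi_1Q_2=0$. If $Q_3$ is
cyclic, we obtain item (6) of the theorem. Otherwise $\nu_2=3$, so $Q_2$ is cyclic and $Q_6$ has
no degenerate quotient. Then $\Phi_3Q_6=0$. Moreover, $Q_6$ is finite, since the order of each of
its residue fields is at most $[\Gamma:H]$. We obtain item (7).

In the remaining cases $\Phi_3Q_6=0$, and $Q_6=0$ unless $\nu_2$ is even.

\smallskip\noindent\emph{Case 2: $\Phi_1Q_2\ne0$.}
The product of $S_2$ and $\Gamma_1(3)$ is transitive, as the conjugates of $\sigma_1^{2p}$
generate $\Gamma/\Gamma(3)$. So is the product of $S_2$ and $\Gamma_1(5)$, as $\Gamma$ acts on
$S_2$ through a solvable group. These two skeletons and the orbits in the product of $S_2$ and
$\Gamma(4)$ have no monovalent vertices. The average of $6/w(e)$ over their edges is at most
\[
\frac12+\frac2p,\qquad \frac23+\frac1p,\qquad \frac12+\frac1p,
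\]
respectively, so all of them have positive genus. Hence, $\nu_1\mid4$ and $\nu_2\mid2$, and we
obtain item (5).

\smallskip\noindent\emph{Case 3: $\Phi_{10}Q_5\ne0$.}
The localization at $(5,t+1)$ is $\Z/25$, and all ramification indices of $B\to X_1(5)$ over the
two pentagons are divisible by $5$. By (R1), this map lifts neither to $X_1(10)$ nor to $X(5)$,
which have four and ten cusps over the pentagons, each with the ramification index $1$ or $2$.
Thus, $(\nu_1,\nu_2)=(5,1)$. Any other residue field of $Q_5$ would have $\ord t=10$ and the same
skeleton $\Gamma_1(5)$, with the same distinguished stabilizer $H\cdot\Gamma(5)$. The eigenvalues
$1+a/b$ on the five monogons of $\Sk(\Z/25)$ over a monogon of $\Gamma_1(5)$ are distinct. Hence,
the covering in Lemma~\ref{lem.sum} would have at least eight branch points, contrary to (R2). We
obtain item (8).

\smallskip\noindent\emph{Case 4: each $Q_N$, $N\le6$, is annihilated by $\Phi_N(s)$.}
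The pairs~\eqref{eq.pairs} give items (1), (2), (3), (4), (6), (7), (9), respectively.

\subsection{End of the proof of Theorem~\ref{th.all}}
Items (8) and (9) were realized in \S\ref{s.1}. For each of the others, we give a sum of marked
modules which becomes $Q[\frac16]$ when $6$ is inverted. All these sums are of finite type and
have $n_\bullet=0$. By Theorem~\ref{th.criterion}, we only need to check that the genus is zero.

(1) Take $\AM/\Phi_{10}$. The skeleton is $\Gamma(5)$.

(2) Take $(0,1)$ in both summands. The skeleton is $\Gamma_1(10)$.

(3) Take $(0,1)$ in $\Lambda_6$ and in $\Lambda/[4]_s$. The covering of $\Gamma_0(12)$ in
Lemma~\ref{lem.sum} has degree at most two. All eigenvalues are $1$, except for $t^{-1}$ on the
second monogon of $\Gamma_0(4)$, see \S\ref{s.end}. There are two regions over this monogon, so
(R2) applies.

(4) Take the sum of $\AM/\Phi_4$ and $P$. The orders of $t$ are coprime, and the skeleton is
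$\Gamma(4)$.

(5) Take $(0,1)$ in $\Lambda_4$, $(s-1,1)$ in $\Lambda_3$, and the module
$\Lambda_1a\oplus\Lambda_{1,n}b$. The orders $4,3,n$ of $t$ are pairwise coprime. On each of the
three skeletons, $\Gamma(2)$ acts through a finite abelian group and $\sigma_1^2$ fixes the
distinguished edge. Hence, the sum gives an abelian covering of $X(2)$ unramified over one of the
three cusps. It is cyclic and of genus zero.

(6) Take $\AM/\Phi_1$, and $(s-1,1)$ in $\Lambda_6$ and in $\Lambda_{3,n}$. We have
$\sigma_1^6-s^6=[6]_s(\sigma_1-s)$. The factor $[6]_s$ annihilates the first two summands. In the
third one, every row of the orbit is, modulo $\Phi_3$, an $s$-eigenvector of $\sigma_1$. Thus, all
widths divide $6$. Since $\Gf\sigma_1^2=t^2\Gf$, there is a bigon, and $\chi>0$.

(7) Take $\AM/\Phi_6$, and $(0,1)$ in $\Lambda_3/n$ and in $\Lambda_1$. Then $\sigma_1^6$ acts
trivially and $\sigma_1^3$ fixes $\Gf$, so that $\chi>0$.\qed

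\subsection{Proof of Addendum~\ref{ad}}
Take $\Gf=(0,1)$ in $Q=\Lambda_3/n$. In this ring, $u=a+(1+t)b$ is a unit, and it is invariant
under $\BG$. Hence, a braid fixing an edge fixes the corresponding row. All widths divide $6$ and
there is a monogon, so the genus is zero. The skeleton is an orbit of $[\Gamma,\Gamma]$, which acts
on the line $u=\mathrm{const}$ by translations. Thus, the number of edges divides $n^2$, and there
is a monovalent $\bullet$-vertex.

Let $\tilde\jmath$ be an isomorphism, and take a proper curve with the resulting $j$-invariant and
a minimal Weierstra{\ss} equation. Its local monodromies are conjugate to $\sigma_1^w$, $\delta$,
$\delta^2$, or $\gamma$, see~\cite{D0}, and they fix $\Gf$. Those of the first kind fix
$\tilde\Gf$ by Lemma~\ref{lem.lift}(1). A Nagata transformation centered on $E$ keeps the curve
proper and multiplies the local monodromy by $\delta^3=\gamma^2$. Since $n$ is prime to $6$, we can
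thus turn each of the other local monodromies into $\delta^k$ or $\gamma^k$ with $n\mid k$. These
powers lie in $\Ker\theta$, as $nQ=0$. The new curve realizes $\Gf$. It is irreducible, since its
branches are permuted cyclically at the monovalent $\bullet$-vertex.\qed

\end{document}
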